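\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vb}{V_\mathrm{b}}
\newcommand{\wb}{\omega_\mathrm{b}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Crossover law of a tunable superfluid junction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the oscillation frequency of a Bose-Einstein condensate in a three-dimensional double well when the barrier height is close to the chemical potential, where neither hydrodynamics nor the Josephson model applies. In the Thomas-Fermi limit of the Gross-Pitaevskii equation, we prove that the crossover follows a scaling law. The trap enters only through the volume of one well and the three curvatures of the saddle. The scaling function joins a power law, whose coefficient we obtain exactly, to the tunnelling exponential. When the barrier equals the chemical potential, the frequency scales with atom number as $N^{-3/10}$. We also show that higher modes drop out of the population dynamics, and that the two-mode Josephson frequency is too high throughout the crossover.
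\end{abstract}
\maketitle

A superfluid can cross a potential barrier in two ways. If the barrier height $\Vb$ lies well below the chemical potential $\mu$, a neck of fluid spans the barrier and the flow is hydrodynamic \cite{Stringari}. If it lies well above, the current is carried by the evanescent tail of the order parameter and obeys the Josephson equations \cite{TwoMode,Zapata}. In between, the neck pinches off. Interactions and quantum pressure are then equally important at the very place that limits the current.

LeBlanc \emph{et al.}\ \cite{LeBlanc} followed the population oscillations of a Bose-Einstein condensate (BEC) through this crossover. They described each limit by a simple model, and the region between by simulating the Gross-Pitaevskii equation (GPE). A recent experiment is likewise compared with simulations and with a separate model on each side \cite{Singh}. The crossover has been solved for a one-dimensional box with a thin barrier \cite{Danshita}, while smooth barriers have been treated by approximate two-mode theories and numerical Bogoliubov spectra \cite{Japha,Burchianti}.

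The closest analytic work is that of Zapata, Sols and Leggett \cite{Zapata}, who wrote the coupling energy as an electrostatic problem with the density as permittivity. A similar lumped description applies to long channels \cite{Gauthier}. Their WKB evaluation rests on the boundary layer of a smooth condensate surface \cite{Dalfovo}. Rigorous results on that layer \cite{Layer} also require the potential to have a nonzero slope at the surface, and this fails at pinch-off.

In this Letter, we derive the crossover law from the three-dimensional GPE, with no two-mode ansatz. The neck has a universal profile, and the phase stiffness of that profile fixes the lowest frequency. To our knowledge, this is the first asymptotically exact description of the crossover for a smooth barrier. All proofs are in the Supplementary materials.

We consider atoms of mass $m$ and coupling $g>0$ in a smooth potential $U$ that is even in $x$, tends to infinity at large distance, and has a saddle at the origin,
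\begin{equation}
U=\Vb+\tfrac12 m\left(-\wb^2x^2+\omega_y^2y^2+\omega_z^2z^2\right)+O(r^3).
\end{equation}
Apart from the origin, we assume that $U>\Vb$ on the plane $x=0$ and that $\nabla U\neq0$ wherever $U=\Vb$. The right well, $\Omega=\{U<\Vb,\ x>0\}$, is assumed connected and has volume $\mathcal V$. The quartic double well used in Ref.~\cite{LeBlanc} to approximate the dressed trap satisfies these conditions. With $\ell=\sqrt{\hbar/m\wb}$, the two control parameters are
\begin{equation}
\eps=\frac{\ell^2}{\mathcal V^{2/3}},\qquad
\lambda=\frac{2(\mu-\Vb)}{\hbar\wb},
\end{equation}
where $\mu$ is the exact GPE chemical potential. The Thomas-Fermi (TF) limit is $\eps\to0$ at fixed trap shape.

Near the saddle, we measure lengths in units of $\ell$ and the mean-field energy $g\rho$ in units of $\hbar\wb/2$. The GPE becomes
\begin{equation}
-\nabla^2u+u^3=\left(\lambda+X_1^2-q_yX_2^2-q_zX_3^2\right)u,
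\label{saddle}
\end{equation}
with $q_{y,z}=\omega_{y,z}^2/\wb^2$. For every real $\lambda$, this equation has exactly one positive solution on $\mathbb R^3$. No condition at infinity is needed, so the profile does not depend on the rest of the trap. Its stiffness is
\begin{equation}
K(\lambda)=\inf_\Theta\int_{X_1>0}u^2\,|\nabla\Theta|^2\ud^3X .
\label{K}
\end{equation}
Here $\Theta$ runs over Lipschitz functions that vanish at $X_1=0$ and equal $\min(X_1,1)$ outside a bounded set, so that the phase is uniform deep inside the well. The function $K$ is positive, continuous and strictly increasing. Apart from $\lambda$, it depends only on $q_y$ and $q_z$.

Our main result concerns the Bogoliubov frequencies $\omega_1\le\omega_2\le\dots$ of the modes odd in $x$. Fix any $\Lambda>0$, and let $\eps\to0$ with $\lambda\ge-\Lambda$ and $\eps\lambda\to0$. Then, uniformly in $\lambda$,
\begin{equation}
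\omega_1^2=\frac{\wb^2}{2}\,\frac{\ell^3}{\mathcal V}\,K(\lambda)\,[1+o(1)] .
\label{main}
\end{equation}
This range covers any fixed multiple of $\hbar\wb$ on the tunnelling side. On the hydrodynamic side, it extends to all necks that are small compared with the wells.

Equation~(\ref{main}) predicts that curves of $\omega_1\sqrt{\mathcal V/\ell^3}/\wb$ against $\lambda$ collapse for all traps with the same $q_y$ and $q_z$. At fixed shape, curvatures and $g$, the atom number scales as $N\propto\mathcal V^{5/3}$. The crossover therefore has a width $\propto N^{-2/5}$ in $\Vb/\mu$, and
\begin{equation}
\omega_1\propto \wb\,\eps^{3/4}\propto N^{-3/10}\qquad(\Vb=\mu).
\end{equation}
The WKB estimate of Ref.~\cite{Zapata}, when carried to a barrier action of order one, scales instead as $N^{-2/15}$.

The two familiar regimes appear as the tails of $K$. For $\lambda\to+\infty$, the neck is a hyperboloid and the flow through it can be found exactly:
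\begin{equation}
K(\lambda)\sim\kappa\,\frac{\wb^2}{\omega_y\omega_z}\,\lambda^{3/2},
\label{plus}
\end{equation}
where
\begin{align}
\kappa&=\frac1{3J}\int_0^{2\pi}\frac{1+2p}{(1+p)^2}\ud\varphi,\label{kappa}\\
J&=\int_0^\infty\frac{\ud\tau}{(1+\tau^2)\sqrt{(1+\beta_y\tau^2)(1+\beta_z\tau^2)}},\label{J}
\end{align}
with $\beta_{y,z}=q_{y,z}/(1+q_{y,z})$ and $p^2=\beta_y\cos^2\varphi+\beta_z\sin^2\varphi$. For an axially symmetric saddle, $\kappa=4(1+2p)/[3(1+p)]$. As an example, the quartic well $\Vb(1-x^2/x_0^2)^2$ with harmonic transverse confinement has
\begin{equation}
\omega_1^2\simeq\frac{15\kappa}{32\pi}\,\wb^2\left(\frac{\mu}{\Vb}-1\right)^{3/2}
\end{equation}
for $\hbar\wb\ll\mu-\Vb\ll\Vb$.

The hydrodynamic estimate $\omega_\mathrm{HD}$ of Ref.~\cite{LeBlanc} vanishes as $\mu-\Vb$, whereas the true frequency falls as $(\mu-\Vb)^{3/4}$. That estimate is the initial curvature of the population signal, to which all modes contribute. We find $\omega_\mathrm{HD}/\omega_1\to0$ throughout the range of Eq.~(\ref{main}), even when it is evaluated with the exact density.

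For $\lambda\to-\infty$, we obtain
\begin{equation}
\ln K(\lambda)\sim-\frac{\pi}{2}|\lambda|=-\frac{\pi(\Vb-\mu)}{\hbar\wb},
\label{minus}
\end{equation}
which recovers the WKB exponent \cite{Zapata}. At finite $\lambda$, however, the Josephson model does not become exact in the TF limit. It takes the coupling energy from the antisymmetric stationary state, whose node costs interaction energy that a small phase twist does not. With the charging energy at its TF value, the plasma frequency $\omega_\mathrm{p}$ of Ref.~\cite{LeBlanc} obeys
\begin{equation}
\liminf_{\eps\to0}\ \omega_\mathrm{p}/\omega_1>1\qquad\text{at every fixed }\lambda .
\label{JM}
\end{equation}

We next turn to the second frequency seen in Ref.~\cite{LeBlanc}, whose amplitude faded near $\Vb=\mu$. Let $\Z(t)$ be the population imbalance, in linear response, after a uniform bias force is switched off. In the range of Eq.~(\ref{main}),
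\begin{equation}
\omega_2\ge c\,\wb,\qquad
\left|\frac{\Z(t)}{\Z(0)}-\cos\omega_1t\right|\le C\,\frac{\omega_1}{\wb}
\label{single}
\end{equation}
for all $t$. The positive constants $c$ and $C$ depend only on $\Lambda$ and the trap shape. The higher modes thus stay at finite frequency, while their total weight vanishes with $\omega_1$. This already happens for $\Vb<\mu$, so a single-frequency signal is not in itself evidence of tunnelling.

In conclusion, we have reduced the crossover from hydrodynamic to Josephson oscillations to one function $K(\lambda)$, defined by a local problem at the saddle. The results hold for small oscillations in zero-temperature mean-field theory, and do not address the observed damping. They are asymptotic: we have not bounded the rate of convergence, tabulated $K$ between its tails, or made a comparison with data. For split-condensate interferometers, they give the size dependence of the slowest population mode at the moment the cloud divides, and so of the time scale against which the splitting must be judged.

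\clearpage
\onecolumngrid
\begin{center}
{\large\bf Supplementary materials for ``Crossover law of a tunable superfluid junction''}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Gross-Pitaevskii equation}

We measure lengths in units of $\mathcal V^{1/3}$, energies (including $g\rho$) in units of $m\wb^2\mathcal V^{2/3}/2$, and time in units of $2/\wb$. The well $\Omega$ then has unit volume. The ground state $\psi$ is positive and even in $x$, and solves
\begin{equation}
\eps^2\nabla^2\psi=(\rho-W)\psi,\qquad \rho=\psi^2,\qquad W=\mu-U=W_0+\eps\lambda .
\label{gpe}
\end{equation}
The function $W_0=\Vb-U=Q+O(r^3)$ is held fixed, with $Q=x^2-q_yy^2-q_zz^2$.

Every sequence $(\eps,\lambda)$ in the range of Eq.~(\ref{main}) has a subsequence of one of two types, so it is enough to treat these. We assign a neck size $L$ to each:
\[
\text{(I)}\quad \lambda\to\lambda_0\ \text{finite},\quad L=\sqrt\eps;\qquad\qquad
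\text{(II)}\quad \lambda\to+\infty,\quad L=\sqrt{\eps\lambda}.
\]
In both cases $L\to0$, $\eps\le L^2$ and $\eps|\lambda|\le CL^2$. Throughout, $\eps$ is small, $C$ and $c$ denote positive constants that are uniform along the sequence, and $W_+=\max(W,0)$.

Let $H$ be the half space $x>0$, and define $D(v)=\int_H\rho|\nabla v|^2$. Integrating by parts with Eq.~(\ref{gpe}), and using $\partial_x\psi=0$ on the plane $x=0$, gives
\begin{equation}
\int_H\left[\eps^2|\nabla(\psi v)|^2+(\rho-W)\rho v^2\right]=\eps^2D(v)
\label{identity}
\end{equation}
whenever $\psi v\in L^2(H)$ and $D(v)<\infty$.

A small perturbation $f_1+if_2$ of $\psi$ obeys $\eps\dot f_1=\cL_-f_2$ and $\eps\dot f_2=-\cL_+f_1$, where
\[
\cL_-=-\eps^2\nabla^2+\rho-W\ge0,\qquad \cL_+=\cL_-+2\rho .
\]
Both operators have compact resolvent and are positive definite on odd functions. We extend functions $\theta$ on $H$ oddly to all space, and introduce the scalar product
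\[
B(\theta,\theta')=\langle\psi\theta,\cL_+^{-1}\psi\theta'\rangle_{L^2(\mathbb R^3)},\qquad \|\theta\|^2=B(\theta,\theta).
\]
Setting $f_2=\psi\theta$ and using Eq.~(\ref{identity}), the physical frequencies of the odd modes are
\begin{equation}
\omega_n^2=\tfrac12\wb^2\,\nu_n ,
\label{nu}
\end{equation}
where $\nu_n$ are the min-max values of $D(\theta)/\|\theta\|^2$ over functions that vanish on the plane. The eigenfunctions $\theta_n$ form a complete orthonormal set for $B$.

\section{Density near the surface}

Two bounds hold for any positive solution of Eq.~(\ref{gpe}), whatever $W$ is. At the center of a ball of radius $a$,
\begin{equation}
\psi^2\ge\min W-\pi^2\eps^2/a^2,\qquad \psi\le\sqrt M+3\eps/a,\qquad M=\max W_+ ,
\label{ball}
\end{equation}
where the extrema are taken over the ball. Let $r'$ be the distance from the center.

For the first bound, take $\phi=\sin(\pi r'/a)/(\pi r'/a)$. The ratio $\psi/\phi$ has its minimum at an interior point, where $\nabla^2\psi\ge-\pi^2\psi/a^2$. At that point $\psi^2\ge W-\pi^2\eps^2/a^2$, and $\psi$ is at least as large at the center because $\phi\le\phi(0)=1$.

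For the second, we use the Keller-Osserman barrier \cite{KO} $F=\sqrt M+3\eps a/(a^2-r'^2)$. It diverges on the sphere and satisfies $\eps^2\nabla^2F\le(F^2-M)F$. A positive maximum of $\psi-F$ would have $\nabla^2(\psi-F)>0$, so $\psi\le F$.

The surface layer changes its thickness on approaching the saddle. We describe it by a local healing length $\xi$ and energy $\delta$,
\[
s=\min(1,L+r),\qquad \xi=(\eps^2/s)^{1/3},\qquad \delta=s\xi=\eps^2/\xi^2=(\eps s)^{2/3}.
\]
Since $s^2\ge\eps$, we have $\xi\le s$ and $\eps\le\delta\le\eps^{2/3}$. On bounded sets $|\nabla W|\le Cs$, so $W$ varies by $O(\delta)$ over any fixed multiple of $\xi$. Taking $a=\xi$ in Eq.~(\ref{ball}) gives
\begin{equation}
\left|\psi-\sqrt{W_+}\right|\le C\sqrt\delta\qquad\text{on bounded sets.}
\label{TF}
\end{equation}

We also need a lower bound inside the layer. For every fixed $A$,
\begin{equation}
\rho\ge c_A\,(W_++\delta)\qquad\text{wherever } W\ge-A\delta .
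\label{lower}
\end{equation}
By Eq.~(\ref{TF}), there is an $A_0$ such that $\rho\ge W/2$ where $W\ge A_0\delta$. It remains to treat a point with $|W|\le A\delta$, taking $A\ge A_0$.

Within any fixed multiple of $\xi$ from this point, $|\rho-W|\le C\eps^2/\xi^2$. Harnack's inequality \cite{GT} states that a positive solution of $\nabla^2\psi=V\psi$ on a ball of radius $2a$, with $a^2|V|\le C$, varies by a bounded factor on the concentric ball of radius $a$. It therefore suffices to find, at distance $O(\xi)$, a point with comparable $\delta$ and $W\ge A_0\delta$. We distinguish two situations, using a small constant $\eta$.

\emph{(a) $\xi\le\eta s$.} Here $r\ge cL$. Otherwise $s\le2L$, which in case (I) gives $\xi/s\ge4^{-2/3}$, and in case (II) gives $W\ge s^2/8>A\delta$. The point lies close to the level set $W_0=0$, whose only critical point is the nondegenerate saddle. Hence $|\nabla W|\ge cs$. A step of length $A_1\xi$ along $\nabla W$ raises $W$ by at least $(cA_1-CA_1^2\eta)\delta$. We choose $A_1$ large and then $\eta$ small. The step then changes $\delta$ by less than a factor of two and reaches the required point.

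\emph{(b) $\xi>\eta s$.} Here $r,L\le C\sqrt\eps$, so $\xi$ is of order $\sqrt\eps$ and $\delta$ is of order $\eps$. At $(A_1\sqrt\eps,0,0)$ we have $W\ge(A_1^2/2-C)\eps$ and $\delta\le CA_1^{2/3}\eps$. This point serves for large $A_1$, which proves Eq.~(\ref{lower}).

Finally, we bound the tails. The assumptions on $U$ give $W_0\le-c\min(r^2,1)$ in a wedge $|x|\le cr$, and also for large $r$. Consider a point with large $r$, or a point in a slab $|x|\le CL$ with $r/L$ large. It is the center of a ball of radius $2a=cr$ on which $W\le-k^2$, with $k=cs$. On the concentric ball of radius $a$, Eq.~(\ref{ball}) gives $\psi\le3\eps/a$. Comparison with $\sinh(kr'/\eps)/r'$ then gives, at the center,
\begin{equation}
\psi\le\frac{3k}{\sinh(ka/\eps)}\le Cs\,e^{-crs/\eps}.
\label{tail}
\end{equation}

\section{Phase rigidity of one well}

Let $\bar\theta$ be the mean of $\theta$ over a fixed ball with closure in $\Omega$. We show that
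\begin{equation}
\int_H\sigma\,(\theta-\bar\theta)^2\le C\,D(\theta),\qquad \sigma=\frac{\rho}{\rho+|W|},
\label{rigid}
\end{equation}
for all $\theta$ with $\psi\theta\in L^2(H)$. No condition is imposed on the plane. The point is that $C$ stays bounded while the surface develops a conical tip.

We may take $\bar\theta=0$. Define
\[
\Gamma=H\cap\{W>-12\delta\},\qquad I=\int_\Gamma\theta^2+\int_{H\setminus\Gamma}\rho\,\theta^2/\delta .
\]
Since $\sigma\le1$ everywhere and $\sigma\le\rho/\delta$ outside $\Gamma$, it is enough to prove $I\le CD(\theta)$.

\emph{Exterior.} We use a weighted estimate of Agmon type \cite{Agmon}. Let $\chi$ be a smooth function of $-W/\delta$ that vanishes below $6$ and equals $1$ above $12$. Then $|\nabla\ln\delta|\le1/\xi$ and $|\nabla\chi|\le C/\xi$. We insert $v=\chi\theta/\delta$ in Eq.~(\ref{identity}) and keep only the term $-W\rho v^2$ on the left. With $\eps\le\delta$ and $\eps^2/\xi^2=\delta$, this gives
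\[
6\int_H\chi^2\frac{\rho\theta^2}{\delta}\le3D(\theta)+3\int_H\chi^2\frac{\rho\theta^2}{\delta}+C\int_{H\cap\{6\delta<-W<12\delta\}}\frac{\rho\theta^2}{\delta}.
\]
In the last integral $\rho\le C\delta$, by Eq.~(\ref{TF}). Hence
\begin{equation}
I\le C\,D(\theta)+C\int_\Gamma\theta^2 .
\label{step1}
\end{equation}

\emph{Surface.} We cover the closure of $\Omega$ by finitely many small boxes of three kinds:
\begin{itemize}
\item interior boxes, on which $W\ge c$;
\item a half box at the origin, with axis coordinate $\tau=x\ge0$, on which $\partial_x^2W\ge1$ and so $\partial_xW\ge x$;
\item boxes at the other boundary points, away from the plane, with an axis coordinate $\tau$ along which $\partial_\tau W\ge c$.
\end{itemize}
For small $\eps$, these boxes carry a fixed smooth partition with $\sum_j\chi_j^2=1$ on $\Gamma$.

In a box of the second or third kind, take a line parallel to the axis, and let $\tau_1$ be its first point in the closure of $\Gamma$. For $\tau>\tau_1$,
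\[
W(\tau)\ge-12\,\delta(\tau_1)+c(\tau-\tau_1)^2,\qquad \delta(\tau_1)\le C\delta(\tau).
\]
The second inequality holds because $s$ increases with $x$ in the half box, and is of order one in the others. Equation~(\ref{lower}) then yields $\rho\ge c(\tau-\tau_1)^2$.

The function $v=\chi_j\theta$ vanishes at the far end of the line. Integration by parts and the Cauchy-Schwarz inequality give Hardy's inequality,
\[
\int_{\tau>\tau_1}v^2\ud\tau\le4\int_{\tau>\tau_1}(\tau-\tau_1)^2(\partial_\tau v)^2\ud\tau\le C\int\rho\,(\partial_\tau v)^2\ud\tau .
\]
We sum over lines and boxes, using $\rho\ge c$ in the interior ones. Combined with Eq.~(\ref{step1}), this gives
\begin{equation}
I\le C\,D(\theta)+C\int_H\rho\,\theta^2 .
\label{step2}
\end{equation}

\emph{Bulk.} Let $\Omega_\eta$ be a smooth connected domain, with closure in $\Omega$, that contains the reference ball and $H\cap\{W_0\ge\eta\}$. For small $\eps$, we have $\delta\le\eta$ everywhere and $\rho\le2\eta$ on $\Gamma\setminus\Omega_\eta$. Therefore
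\[
\int_H\rho\theta^2\le2\eta I+C\int_{\Omega_\eta}\theta^2 .
\]
On $\Omega_\eta$ the density is bounded below, so the ordinary Poincar\'e inequality bounds the last integral by $C_\eta D(\theta)$. For a small fixed $\eta$, the term $2\eta I$ is absorbed into the left side of Eq.~(\ref{step2}). This proves Eq.~(\ref{rigid}).

\section{Compressibility}

By Eq.~(\ref{lower}), $\rho\ge c_0W_+$ for some $c_0\in(0,1]$. Since $\cL_-\ge0$ and $\cL_-\ge\rho-W$, we have $\cL_+\ge2\rho+c_0(\rho-W)$. The right side is at least $c_0(\rho+|W|)/2$. Inverting,
\begin{equation}
\|\theta\|^2\le\int_H\sigma_0\,\theta^2,\qquad \sigma_0=\frac{2\rho}{2\rho+c_0(\rho-W)}\le C\sigma .
\label{sigma0}
\end{equation}
With Eq.~(\ref{rigid}), it follows that
\begin{equation}
\|\theta-\bar\theta\|^2\le C\,D(\theta).
\label{gap}
\end{equation}

For fixed polynomials $\vartheta$ and $\vartheta'$ on $H$, we claim that
\begin{equation}
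B(\vartheta,\vartheta')\to\int_\Omega\vartheta\,\vartheta' .
\label{cap}
\end{equation}
By polarization, we may take $\vartheta'=\vartheta$. The weight $\sigma_0$ is bounded, and by Eq.~(\ref{tail}) it decays exponentially at large $r$. By Eq.~(\ref{TF}), it tends to $1$ in $\Omega$ and to $0$ outside its closure. Dominated convergence in Eq.~(\ref{sigma0}) gives the upper bound.

For the lower bound, we use $\|\vartheta\|^2\ge2\langle\psi\vartheta,f\rangle-\langle f,\cL_+f\rangle$. Take $f=\psi\chi\vartheta/2W_0$, extended oddly, with $\chi\in C_c^\infty(\Omega)$. The right side tends to $\int_\Omega(2\chi-\chi^2)\vartheta^2$, and we let $\chi$ increase to $1$. In particular, $\|1\|\to1$.

\section{Saddle profile}

We first prove uniqueness for Eq.~(\ref{saddle}), by a localized form of an argument of Brezis and Oswald \cite{Brezis}. Let $u_1$ and $u_2$ be positive solutions with $\lambda_1\le\lambda_2$. Put $\phi=\ln(u_1/u_2)$ and $Y=(u_1^2-u_2^2)_+$. Then
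\[
\nabla\cdot(u_1u_2\nabla\phi)=u_1u_2\,(u_1^2-u_2^2+\lambda_2-\lambda_1).
\]
We multiply by $2\chi^2(\sinh\phi)_+=\chi^2Y/u_1u_2$, with $\chi$ of compact support, and integrate:
\[
\int\chi^2Y^2\le-\int_{\phi>0}\left[\chi^2(u_1^2+u_2^2)|\nabla\phi|^2+2\chi Y\,\nabla\chi\cdot\nabla\phi\right]\le\int|\nabla\chi|^2\,Y .
\]
Setting $\chi=\zeta^2$ and using the Cauchy-Schwarz inequality gives $\int\zeta^4Y^2\le16\int|\nabla\zeta|^4$. For a cutoff $\zeta$ on the scale $a$, the right side is $O(1/a)$ in three dimensions. Hence $Y=0$ and $u_1\le u_2$, which implies uniqueness. If $\lambda_1<\lambda_2$, the inequality is strict, since a point of contact would have $\nabla^2(u_2-u_1)<0$.

We now magnify the neck by setting $u_\eps(\X)=\psi(L\X)/L$. In case (I), $u_\eps$ solves Eq.~(\ref{saddle}) with a potential that converges locally uniformly to $\lambda_0+Q$. By Eqs.~(\ref{TF}) and (\ref{lower}), it is locally bounded and does not tend to zero. Elliptic estimates give a subsequence converging locally uniformly to a positive solution $u$. This proves existence, since the quartic well realizes every $q_y$ and $q_z$. By uniqueness, the whole sequence converges.

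In case (II), $\delta/L^2\to0$ locally uniformly in $\X$, and Eq.~(\ref{TF}) gives the limit directly. Thus $u_\eps^2\to\varrho$ locally uniformly, with
\[
\varrho=u^2\quad\text{in case (I)},\qquad\qquad \varrho=(1+Q)_+\quad\text{in case (II)}.
\]
In both cases $\varrho\le C(1+|\X|^2)$. Since $s/L\le1+|\X|$ and $rs/\eps\ge|\X|$, Eq.~(\ref{tail}) also gives
\begin{equation}
u_\eps\le C(1+|\X|)\,e^{-c|\X|}\qquad\text{in each fixed slab } |X_1|\le C.
\label{slab}
\end{equation}

Let $\D(\Theta)=\int_H\varrho|\nabla\Theta|^2$, and let $K_*$ be its infimum over the trial functions of Eq.~(\ref{K}). We write $\Theta_0=\min(X_1,1)$. We call $\Theta$ \emph{admissible} if it is locally $H^1$ on $\{\varrho>0,\ X_1\ge0\}$, vanishes on the plane, and satisfies
\begin{equation}
\D(\Theta)<\infty,\qquad\int_H\frac{\varrho\,(\Theta-1)^2}{1+|\X|^2}<\infty .
\label{adm}
\end{equation}
All trial functions are admissible. Enlarging the class in this way does not lower the infimum:
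\begin{equation}
\D(\Theta)\ge K_*\qquad\text{for every admissible }\Theta .
\label{relax}
\end{equation}

In case (I), multiply $\Theta-\Theta_0$ by a cutoff on the scale $a$. By Eqs.~(\ref{slab}) and (\ref{adm}), the change in $\D$ vanishes as $a\to\infty$. The truncated function can then be approximated in $H^1$ by smooth ones that vanish on the plane, which proves Eq.~(\ref{relax}). Case (II) is settled in the next section.

\section{Hydrodynamic neck}

For $\varrho=(1+Q)_+$, we use the ellipsoidal coordinate familiar from the theory of apertures in a uniform fluid \cite{Rayleigh}. Let $d_1=T-1$, $d_2=T+1/q_y$ and $d_3=T+1/q_z$, and define $T(\X)>1$ on $H$ by $\sum_iX_i^2/d_i=1$. With $\Pi=\sum_iX_i^2/d_i^2$, implicit differentiation gives
\[
\partial_iT=\frac{2X_i}{d_i\Pi},\qquad|\nabla T|^2=\frac4\Pi,\qquad\nabla^2T=\frac2\Pi\sum_i\frac1{d_i}.
\]
The density belongs to the same family of quadrics. Where it is positive,
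\[
\varrho=1-\sum_i\frac{X_i^2}{d_i(0)}=-T\sum_i\frac{X_i^2}{d_i(T)\,d_i(0)},\qquad\text{so that}\qquad\nabla\varrho\cdot\nabla T=|\nabla T|^2\,\frac\varrho T .
\]
It follows that $\varrho/T$ is constant along $\nabla T$. It also follows that $\mathbf j=\varrho\nabla\Theta_*$ is divergence free if $\mathrm d\Theta_*/\mathrm dT\propto1/(T\sqrt{d_1d_2d_3})$. In terms of $\tau=\sqrt{T-1}$, the normalized solution is
\[
\Theta_*=\frac1J\int_0^\tau\frac{\ud\tau'}{(1+\tau'^2)\sqrt{(1+\beta_y\tau'^2)(1+\beta_z\tau'^2)}} .
\]

The coordinate is singular only on the focal ellipse $\beta_yX_2^2+\beta_zX_3^2=1$ in the plane, which lies strictly outside the neck. Thus $\Theta_*$ is smooth on the closure of the fluid and vanishes on the neck. At large distance, $1-\Theta_*=O(|\X|^{-3})$ and $\nabla\Theta_*=O(|\X|^{-4})$. Cutting off $\Theta_*-\Theta_0$ at large distance and outside the fluid shows that $K_*\le\D(\Theta_*)$.

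Conversely, let $\Theta$ be admissible, and let $\zeta$ be a smooth function that vanishes near zero. The field $\zeta(\varrho/T)\,\mathbf j$ is divergence free and vanishes near the surface. Its integral against $\nabla[\chi\,(\Theta-\Theta_*)]$ is therefore zero, where $\chi$ is a cutoff on the scale $a$. By Eq.~(\ref{adm}), the term containing $\nabla\chi$ vanishes as $a\to\infty$. Letting $\zeta\to1$ gives $\int_H\varrho\nabla\Theta_*\cdot\nabla\Theta=\D(\Theta_*)$, and the Cauchy-Schwarz inequality gives $\D(\Theta)\ge\D(\Theta_*)$. This proves Eq.~(\ref{relax}), with $K_*=\D(\Theta_*)$.

By Green's formula, $\D(\Theta_*)$ is the flux of $\mathbf j$ through the neck, where $\partial_1\tau=(1-\beta_yX_2^2-\beta_zX_3^2)^{-1/2}$. We set $X_2=v\cos\varphi/\sqrt{q_y}$ and $X_3=v\sin\varphi/\sqrt{q_z}$. Then
\begin{equation}
K_*=\frac1{J\sqrt{q_yq_z}}\int_0^{2\pi}\!\ud\varphi\int_0^1\frac{(1-v^2)\,v\ud v}{\sqrt{1-(1-p^2)v^2}}=\frac{\kappa}{\sqrt{q_yq_z}}\qquad\text{in case (II)},
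\label{Kstar}
\end{equation}
because the inner integral equals $(1+2p)/[3(1+p)^2]$. As a check, the two variational bounds of Ref.~\cite{Zapata} give $4/3\le\kappa\le2$ for this neck. These values are approached as $p\to0$ and $p\to1$.

\section{Lowest mode}

We now show that $\nu_1/L^3\to K_*$ in both cases.

For the upper bound, take a trial function $\Theta$ of Eq.~(\ref{K}) and set $\theta(\mathbf r)=\Theta(\mathbf r/L)$. Its gradient is bounded and supported in a slab, so Eq.~(\ref{slab}) gives $D(\theta)/L^3\to\D(\Theta)$. Since $\bar\theta=1$ for small $L$, Eqs.~(\ref{gap}) and (\ref{cap}) give $\|\theta\|\to1$. Hence $\limsup\nu_1/L^3\le K_*$.

For the lower bound, consider any sequence of functions $\theta$ that vanish on the plane and have $\bar\theta=1$ and $D(\theta)\le CL^3$. Put $\Theta_\eps(\X)=\theta(L\X)$. Rescaling $D$ and Eq.~(\ref{rigid}), we have
\[
\int_Hu_\eps^2|\nabla\Theta_\eps|^2\ud^3X=\frac{D(\theta)}{L^3}\le C,\qquad\int_H\sigma\,(\Theta_\eps-1)^2\ud^3X\le C .
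\]
On compact subsets of $\{\varrho>0,\ X_1\ge0\}$, both weights converge uniformly to positive limits. The limit of $\sigma$ is at least $c\varrho/(1+|\X|^2)$. A subsequence of $\Theta_\eps$ therefore converges weakly in $H^1_\mathrm{loc}$ to an admissible $\Theta$. Along it, lower semicontinuity and Eq.~(\ref{relax}) give
\begin{equation}
\liminf D(\theta)/L^3\ge\D(\Theta)\ge K_* .
\label{liminf}
\end{equation}

This applies to the lowest mode. Since $\nu_1\to0$, Eq.~(\ref{gap}) excludes $\bar\theta_1=0$, so we may take $\theta=\theta_1/\bar\theta_1$. The same equation gives $\|\theta-1\|\le C\sqrt{\nu_1}\,\|\theta\|$. Thus $\|\theta\|\to1$ and $D(\theta)=\nu_1[1+o(1)]\le CL^3$. Equation~(\ref{liminf}) now proves
\begin{equation}
\nu_1=L^3\,[K_*+o(1)] .
\label{nu1}
\end{equation}

The limit $\Theta$ is also an admissible minimizer of $\D$. In case (I) it cannot be constant, because it vanishes on the plane while $\int_H\varrho/(1+|\X|^2)=\infty$. Hence $K>0$. The minimizer for $\lambda_2$ is admissible for any $\lambda_1<\lambda_2$, where the density is strictly smaller. Hence $K$ is strictly increasing.

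Next, let $\lambda_j$ tend to a finite limit or to $+\infty$. By case (I) at each fixed $\lambda_j$, we can choose $\eps_j\to0$ so small that $\eps_j\lambda_j\to0$ and $\nu_1/[\eps_j^{3/2}K(\lambda_j)]\to1$. We apply Eq.~(\ref{nu1}) to this sequence. A finite limit gives the continuity of $K$. The limit $+\infty$, together with Eq.~(\ref{Kstar}), gives Eq.~(\ref{plus}).

With these two facts, Eq.~(\ref{nu1}) reads $\nu_1=\eps^{3/2}K(\lambda)[1+o(1)]$ in both cases. By Eq.~(\ref{nu}), this is Eq.~(\ref{main}).

\section{Tunnelling limit}

Let $\lambda=-X_0^2$ with $X_0\to\infty$, and write $w=\lambda+Q$. Equation~(\ref{ball}) applies to $u$ with $\eps=1$. Taking $a=(1+|\X|)^{-1/3}$ gives
\begin{equation}
\left|u-\sqrt{w_+}\right|\le C(1+|\X|)^{1/3},
\label{uTF}
\end{equation}
with $C$ independent of $\lambda$. In the slab $|X_1|\le X_0$, the argument of Eq.~(\ref{tail}) gives $u\le C|\X|e^{-c|\X|^2}$ for $|\X|\ge CX_0$. The integral of $u^2$ over this slab is therefore at most $CX_0^4$. We fix $\eta\in(0,1)$ and put $k=[(X_0^2-X_1^2)_+]^{1/2}$, so that $\int_0^{X_0}k\ud X_1=\pi X_0^2/4$.

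For the upper bound, we use Eq.~(\ref{identity}) for $u$, with $v=e^\Phi-1$ and $\Phi=(1-\eta)\int_{|X_1|}^\infty k$. Since $-w\ge k^2$ in the slab,
\[
\int_Hu^2k^2\left[(e^\Phi-1)^2-(1-\eta)^2e^{2\Phi}\right]\le0 .
\]
The bracket is at least $\eta e^{2\Phi}/2-2/\eta$, so $\int_Hu^2k^2e^{2\Phi}\le C_\eta X_0^6$. For $X_1<1$ we have $k\ge1$ and $\Phi\ge(1-\eta)(\pi X_0^2/4-X_0)$. The trial function $\Theta_0$ then gives
\[
K\le\int_{0<X_1<1}u^2\le C_\eta X_0^6\,e^{-(1-\eta)(\pi X_0^2/2-2X_0)} .
\]

For the lower bound, we work in the tube $|X_2|,|X_3|\le1$. For $|X_1|\ge X_0+1$, Eq.~(\ref{uTF}) gives $u^2\ge(X_1^2-X_0^2)/4\ge1$. In the remaining box it gives $u^2-w\le k^2+CX_0$. Let $k_\eta=(k^2+\eta^2X_0^2)^{1/2}$, for which $k_\eta'\ge-1/\eta$, and define
\[
F=\exp\left(-\int_{X_1}^{X_0+1}k_\eta\right)\cos\frac{\pi X_2}2\,\cos\frac{\pi X_3}2 .
\]
For large $X_0$, we have $\nabla^2F=(k_\eta^2+k_\eta'-\pi^2/2)F\ge(u^2-w)F$ in the box. Thus $\nabla\cdot[u^2\nabla(F/u)]\ge0$. Since $F\le u$ on the faces of the box, the maximum principle gives $F\le u$ inside.

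In particular, $u\ge\frac12e^{-(\pi/4+2\eta)X_0^2}$ for $0\le X_1\le X_0+1$ and $|X_2|,|X_3|\le\frac12$. The Cauchy-Schwarz inequality along lines parallel to the axis, as in Ref.~\cite{Zapata}, now gives
\[
K\ge\int_{|X_2|,|X_3|\le1/2}\left(\int_0^\infty\frac{\ud X_1}{u^2}\right)^{-1}\ud X_2\ud X_3\ge\frac c{X_0}\,e^{-(\pi/2+4\eta)X_0^2}.
\]
Since $\eta$ is arbitrary, Eq.~(\ref{minus}) follows.

\section{Mode amplitudes}

On the subspace $\bar\theta=0$, which has codimension one, Eq.~(\ref{gap}) gives $D(\theta)\ge c\|\theta\|^2$. The min-max principle then gives $\nu_2\ge c$, which is the first part of Eq.~(\ref{single}).

To first order, a bias $Gx$ prepares the state $f_1=-G\cL_+^{-1}(\psi x)$, $f_2=0$. The chemical potential is unchanged at this order, by parity. After release,
\[
f_1(t)=-G\,\cL_+^{-1}[\psi\,\theta(t)],\qquad\theta(t)=\sum_nB(x,\theta_n)\,\theta_n\cos\omega_nt ,
\]
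where $t$ is now the physical time. The population difference is $-2G\,B(1,\theta(t))$. Hence
\[
\frac{\Z(t)}{\Z(0)}=\sum_na_n\cos\omega_nt,\qquad a_n=\frac{B(1,\theta_n)\,B(\theta_n,x)}{B(1,x)},\qquad\sum_na_n=1 .
\]

By Eq.~(\ref{cap}), $\|x\|$ is bounded and $B(1,x)\to\int_\Omega x>0$. The component of the function $1$ orthogonal to $\theta_1$ has norm at most $\|1-\theta_1/\bar\theta_1\|\le C\sqrt{\nu_1}$. The Cauchy-Schwarz inequality therefore gives $\sum_{n\ge2}|a_n|\le C\sqrt{\nu_1}$. Since $|\Z(t)/\Z(0)-\cos\omega_1t|\le2\sum_{n\ge2}|a_n|$, this completes the proof of Eq.~(\ref{single}).

\section{Hydrodynamic and Josephson models}

The hydrodynamic estimate of Ref.~\cite{LeBlanc} is $\omega_\mathrm{HD}^2=2|G|\int_{x=0}\rho\ud y\ud z/(mN|\Z(0)|)$. In the present units, this reads
\[
\omega_\mathrm{HD}^2=\frac{\wb^2}{2B(1,x)}\int_{x=0}\rho\ud y\ud z .
\]
By Eq.~(\ref{slab}) the integral is $O(L^4)$, and the same holds for the TF density. Comparison with Eq.~(\ref{nu1}) gives $\omega_\mathrm{HD}^2/\omega_1^2=O(L)\to0$.

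The Josephson model of Ref.~\cite{LeBlanc} has $\hbar^2\omega_\mathrm{p}^2=\Delta E\,(\Delta E+N\,\partial\mu_\mathrm{loc}/\partial N_\mathrm{L})$. Here $N\Delta E$ is the energy of the lowest antisymmetric stationary state above the ground state, at equal $N$. We give the single-well derivative $\partial\mu_\mathrm{loc}/\partial N_\mathrm{L}$ its TF value $g/\mathcal V$.

Write the antisymmetric state as $\psi h$, with $h$ real. Equation~(\ref{identity}) gives the standard energy splitting \cite{LM}, $2\int_H[\eps^2\rho|\nabla h|^2+\frac12\rho^2(1-h^2)^2]$. Dropping the positive term $\Delta E^2$, we obtain
\[
\omega_\mathrm{p}^2\ge\tfrac12\wb^2\,\nu_\mathrm{p},\qquad\nu_\mathrm{p}=D(h)+\frac1{2\eps^2}\int_H\rho^2(1-h^2)^2 .
\]

At fixed $\lambda$, take a subsequence along which $\nu_\mathrm{p}/L^3$ tends to its lower limit. We may assume this limit is finite. On the reference ball, $h-\bar h\to0$ and $h^2\to1$ in $L^2$, so $|\bar h|\to1$. The argument leading to Eq.~(\ref{liminf}) then applies to $h/\bar h$, and Fatou's lemma gives
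\[
\liminf\frac{\nu_\mathrm{p}}{L^3}\ge\D(\Theta)+\frac12\int_Hu^4(1-\Theta^2)^2
\]
for some admissible $\Theta$. The first term is at least $K(\lambda)$. The second is strictly positive, because a locally $H^1$ function that vanishes on the plane cannot have $\Theta^2=1$ almost everywhere. This proves Eq.~(\ref{JM}).

\end{document}
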